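\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\supp}{\operatorname{supp}}

\title{The sharp dimensional threshold for areas spanned by three points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three vectors in the plane span three parallelograms, whose signed areas form the area type of the triple. We prove that a compact set $E\subset\R^2$ determines a set of area types of positive three-dimensional Lebesgue measure whenever its Hausdorff dimension exceeds $3/2$, and that this can fail in dimension exactly $3/2$. Work of McDonald \cite{M} and of Galo and McDonald \cite{GM} had placed the threshold between $6/5$ and $7/4$. The main tool is an estimate for families of trilinear oscillatory forms whose inputs do not concentrate near curves in phase space.
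\end{abstract}

\section{Introduction}

How large must a fractal set be before it determines many geometric patterns? The model question goes back to Falconer \cite{F85}. It asks whether the distances determined by a compact set $E\subset\R^d$ have positive Lebesgue measure as soon as $\dim E>d/2$, where $\dim$ denotes Hausdorff dimension. After a long series of partial results, among them \cite{GIOW}, a proof was recently announced in \cite{OAI}; see also \cite{ILLLR}.

Distance is the invariant of a pair of points under the isometry group, and the same question can be posed for longer tuples and for other groups. The first configuration whose edges close up into a cycle is the planar triangle. Greenleaf and Iosevich \cite{GI} showed that $\dim E>7/4$ gives a positive measure of congruence classes of triangles, and Greenleaf, Iosevich, Liu and Palsson \cite{GILP} lowered this to $8/5$. McDonald \cite{M} and Galo and McDonald \cite{GM} replaced the isometry group by $\mathrm{SL}_d(\R)$, whose invariants are determinants. We follow their notation, with superscripts labelling points and subscripts labelling coordinates.

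\begin{dfn}
The \textbf{volume type} of $(x^1,\dots,x^k)\in(\R^d)^k$ is the list of all determinants $\det(x^{j_1},\dots,x^{j_d})$ with $j_1<\dots<j_d$. The set of volume types of $k$-tuples from $E$ is denoted by $\mathcal V_{k,d}(E)$. When $d=2$ we speak of \textbf{area types} and write $x\wedge y=\det(x,y)$, so that
\[
\mathcal V_{3,2}(E)=\{(x^1\wedge x^2,\ x^1\wedge x^3,\ x^2\wedge x^3):x^1,x^2,x^3\in E\}\subset\R^3 .
\]
\end{dfn}

For a single area, Erdo\u gan, Hart and Iosevich \cite{EHI} obtained positive measure when $\dim E>3/2$. For a single volume in higher dimensions see \cite{GIT}, and \cite{SY} for simplices with no vertex at the origin. Other families of volumes are studied in \cite{BFOPR}. Galo and McDonald proved that $\mathcal V_{k,d}(E)$ has positive measure in the space of volume types if $\dim E>d-\frac{d-1}{2k-d}$, and they gave examples showing that the threshold is at least $d-\frac{d^2(d-1)}{d(k-1)+1}$. For three points in the plane these bounds are $7/4$ and $6/5$. They were first obtained in \cite{M}, where it is conjectured that $5/3$ suffices. We know of no better published bounds.

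This paper determines the threshold for three points in the plane. We do not treat other values of $k$ and $d$.

\begin{thm}\label{thm:main}
If $E\subset\R^2$ is compact and $\dim E>3/2$, then $\mathcal L_3(\mathcal V_{3,2}(E))>0$.
\end{thm}

Thus the hypothesis used in \cite{EHI} for one area already suffices for the whole cycle of three. We prove a stronger statement about measures. Call a compactly supported Borel measure $\mu$ on $\R^2$ an \emph{$s$-Frostman measure} if $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$.

\begin{thm}\label{thm:ac}
Let $s>3/2$ and let $\mu_1,\mu_2,\mu_3$ be $s$-Frostman measures on $\R^2$. Then the image of $\mu_1\times\mu_2\times\mu_3$ under the area type map is absolutely continuous with respect to $\mathcal L_3$.
\end{thm}

The theorem also gives results in which some vertices are prescribed in advance.

\begin{cor}\label{cor}
Let $d\ge2$, let $E\subset\R^d$ be compact with $\dim E>d-\frac12$, and let $z^0,\dots,z^{d-2}$ be any affinely independent points of $\R^d$. As $x^1,x^2,x^3$ range over $E$, the signed volumes of the three simplices with vertices $z^0,\dots,z^{d-2},x^i,x^j$, $i<j$, form a subset of $\R^3$ of positive measure.
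\end{cor}

Our last theorem shows that the exponent cannot be lowered, and that the strict inequality is needed.

\begin{thm}[Sharpness]\label{thm:sharp}
There is a compact set $E\subset\R^2$ with $\dim E=3/2$ and $\mathcal L_3(\mathcal V_{3,2}(E))=0$.
\end{thm}

Let us describe the proof of Theorem \ref{thm:ac}. After a Mellin transform in the radial variables, the Fourier transform of the area measure becomes the invariant trilinear form on three principal series representations of $\mathrm{SL}_2(\R)$; compare \cite{BR}. No representation theory is needed. Invariance under shears turns this form into a trilinear oscillatory integral of convolution type, as studied in \cite{CLTT,Li,GX}. From \cite{Li,GX} we borrow the device of applying Cauchy--Schwarz and freezing the difference of the two integration variables. Used for one triple of Mellin parameters at a time, this device loses a power of the frequency $R$, because of inputs concentrated at scale $R^{-1/3}$.

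The new step is Proposition \ref{prop:tri}, which treats all the parameters together. The inputs that resonate with a given concentrated input lie along a curve in phase space, and a $3/2$-Frostman measure has little energy near any curve. In one degenerate range of frequencies we also discard a small part of the measure, in the spirit of \cite{GIOW}, using the Fourier argument behind Falconer's exceptional set estimate \cite{F82}.

\section{Setting up the framework}

\subsection{Reductions}

We may assume $3/2<s<2$. Put $\e=2-s<1/2$. A strip of width $r$ has $\mu_j$-measure $O(r^{1-\e})$, so almost every triple consists of pairwise independent vectors. By countable additivity it suffices to fix one such \emph{base triple} $(x_0^1,x_0^2,x_0^3)$ and to assume that $\mu_j$ is supported in a sufficiently small ball about $x^j_0$. Constants may depend on the base triple, on $s$ and on the Frostman constants.

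Let $\nu$ be the image of $\mu_1\times\mu_2\times\mu_3$ under the map $x\mapsto(\log|x^i\wedge x^j|)_{i<j}$. It is enough to prove that $\nu$ is absolutely continuous. With the convention $\widehat\mu(\xi)=\int e^{i\xi\cdot x}d\mu(x)$,
\[
\widehat\nu(t)=\int\prod_{i<j}|x^i\wedge x^j|^{it_{ij}}\,d\mu_1d\mu_2d\mu_3,\qquad t=(t_{12},t_{13},t_{23}).
\]
Set
\[
t_1=t_{12}+t_{13},\quad t_2=t_{12}+t_{23},\quad t_3=t_{13}+t_{23},\quad t_0=t_{12}+t_{13}+t_{23}.
\]
Let $1=\sum_{D=1,2,4,\dots}\psi_D$ be a Littlewood--Paley partition of $\R$, with $\psi_1$ supported in $[-2,2]$ and $\psi_D$ in $\{D/2\le|\tau|\le2D\}$ for $D>1$. For $\D=(D_{12},D_{13},D_{23},D_0)$ put
\[
\psi_\D(t)=\psi_{D_0}(t_0)\prod_{i<j}\psi_{D_{ij}}(t_{ij}),\qquad R=\max(D_{12},D_{13},D_{23},D_0).
\]
Fix a small $\delta>0$. We write $A\lessapprox B$ if $A\le C_\delta R^{C\delta}B$ with $C$ absolute. A quantity is \emph{negligible} if it is $O_{\delta,n}(R^{-n})$ for every $n$. Negligible terms will be dropped from our inequalities. The symbol $\|\cdot\|$ applied to a measure denotes total variation. Theorem \ref{thm:ac} will follow from this estimate.

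\begin{prop}\label{prop:main}
For every $\D$ there is a finite measure $\nu'$ on $\R^3$ such that
\[
\|\nu-\nu'\|\lesssim R^{-\delta},\qquad \int_{\supp\psi_\D}|\widehat{\nu'}(t)|^2\,dt\lessapprox R^{\e-1/2}.
\]
\end{prop}

We may assume that $R$ is large and $\psi_\D\not\equiv0$, so that $\max D_{ij}\sim R$. Choose constants $1\gg c_0\gg c_1>0$. We are in \emph{Case A} if the three points can be labelled so that $D_{23}\le D_{13}\le c_0D_{12}$. Otherwise label them so that $D_{12}$ is the smallest of the $D_{ij}$; then $D_{13}\sim D_{23}\sim R$. We are then in \emph{Case B} if $\min(D_{12},D_0)\le c_1R$, and in \emph{Case C} if not. To each case we attach three parameters and a set of \emph{dualized} indices:
\[
\begin{array}{c|c|c|c|c}
\text{Case}&N&D&\lambda&\text{dualized indices}\\ \hline
\text{A}&D_{13}&D_{23}&DN/R&2\\
\text{B}&R&\min(D_{12},D_0)&\max(1,D_{12}D_0/R)&1,2\\
\text{C}&R&R&R&\text{none}
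\end{array}
\]
Put $K=R/N$ and $\gamma=\lambda/N$. In all cases $K^{-1}\le\lambda\le D\le N$ and $K\gamma\le1$. On $\supp\psi_\D$ the following hold.
\begin{itemize}
\item $|t_3|\lesssim N$, and $|t_j|\sim R$ if $j$ is dualized. In Case A also $|t_0|\sim R$.
\item If $t_3$ and one of $t_1,t_2$ are fixed, the other lies in an interval of length $O(D)$.
\end{itemize}
Case A with $N\le R^\delta$ is elementary and is treated in Section 4. For the rest of this section we assume $N>R^\delta$.

\subsection{The trilinear form}

Choose axes so that the base vectors have finite slopes $\vartheta_1,\vartheta_2,\vartheta_3$, and fix five real numbers $p$ different from these slopes. The map $x\mapsto(px_1-x_2,x_1)$ belongs to $\mathrm{SL}_2(\R)$, so applying it to all three measures does not change $\nu$. We work in one of these five coordinate systems and write $\ell(x)=\log|x_1|$ and $\theta(x)=x_2/x_1$. Near the base vectors $(\ell,\theta)$ are smooth coordinates, in which $\mu_j$ is still $s$-Frostman.

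Let $f_{j,\tau}$ be the image of $e^{i\tau\ell}\mu_j$ under $\theta$, and write $\theta_{ij}=\theta_i-\theta_j$. Since $|x^i\wedge x^j|=e^{\ell_i+\ell_j}|\theta_{ij}|$,
\begin{equation}\label{eq:mellin}
\widehat\nu(t)=\int e^{i\Psi}\,df_{1,t_1}(\theta_1)\,df_{2,t_2}(\theta_2)\,df_{3,t_3}(\theta_3),\qquad\Psi=\sum_{i<j}t_{ij}\log|\theta_{ij}|.
\end{equation}
The components of $\nabla\Psi$ are
\begin{equation}\label{eq:eta}
\eta_1=\frac{t_{12}}{\theta_{12}}+\frac{t_{13}}{\theta_{13}},\qquad
\eta_2=-\frac{t_{12}}{\theta_{12}}+\frac{t_{23}}{\theta_{23}},\qquad\eta_3=-\eta_1-\eta_2 .
\end{equation}
As a function of $(\theta_{13},\theta_{23})$, the phase $\Psi$ has Hessian determinant
\[
H=\frac{t_{12}t_{13}}{\theta_{12}^2\theta_{13}^2}+\frac{t_{12}t_{23}}{\theta_{12}^2\theta_{23}^2}+\frac{t_{13}t_{23}}{\theta_{13}^2\theta_{23}^2}.
\]

\begin{lem}\label{lem:p}
For each $t\in\supp\psi_\D$, one of the five values of $p$ gives $|H|\sim RN$ and $|\eta_1|\sim|\eta_2|\sim R$ at the base triple.
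\end{lem}

\begin{proof}
At the base triple $\theta_{ij}=\vartheta_{ij}/((p-\vartheta_i)(p-\vartheta_j))$, where $\vartheta_{ij}=\vartheta_i-\vartheta_j$. Up to factors of size $\sim1$, the quantities $H,\eta_1,\eta_2$ are therefore
\[
\sum_{i=1}^3\frac{t_{ij}t_{ik}}{\vartheta_{ij}^2\vartheta_{ik}^2}(p-\vartheta_i)^2,\qquad
\frac{t_{12}}{\vartheta_{12}}(p-\vartheta_2)+\frac{t_{13}}{\vartheta_{13}}(p-\vartheta_3),\qquad
\frac{t_{12}}{\vartheta_{21}}(p-\vartheta_1)+\frac{t_{23}}{\vartheta_{23}}(p-\vartheta_3),
\]
where $\{i,j,k\}=\{1,2,3\}$ and $t_{ji}=t_{ij}$. The three polynomials $(p-\vartheta_i)^2$ are linearly independent, and so are any two of the $p-\vartheta_i$. Hence the displayed polynomials in $p$ have norms $\sim RN$, $\sim R$ and $\sim R$. Their product has degree at most four and norm $\sim R^3N$, so it is $\gtrsim R^3N$ in absolute value at one of the five points. At that point each factor has its full size.
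\end{proof}

Accordingly we cover $\supp\psi_\D$ by five semialgebraic regions and fix one of them, $\mathcal R$. Call a function of $(\eta_1,\eta_2)$ a \emph{symbol} if it is a smooth function of $(\eta_1/R,\eta_3/N)$ whose derivatives are bounded uniformly in $\D$ and $t$.

For $t\in\mathcal R$, the map $(\theta_{13},\theta_{23})\mapsto(\eta_1/R,\eta_3/N)$ given by \eqref{eq:eta} has bounded derivatives, and its Jacobian $\pm H/(RN)$ has size $\sim1$. Let $V_t$ be a closed square of small fixed side in the variables $(\eta_1/R,\eta_3/N)$, centered at the image of the base triple. By the inverse function theorem, on $V_t$ the equations \eqref{eq:eta} have a unique solution near the base value. The resulting functions $\theta_{ij}(\eta)$ are symbols, they are semialgebraic in $(t,\eta)$, and the conclusions of Lemma \ref{lem:p} persist on $V_t$. We write $\partial_j=\partial/\partial\eta_j$, $j=1,2$.

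\begin{lem}\label{lem:sp}
If the supports of the $\mu_j$ are small enough, then for $t\in\mathcal R$
\begin{equation}\label{eq:form}
\widehat\nu(t)=(RN)^{-1/2}\iint b\,e^{i\f}\,\widehat{f_{1,t_1}}(\eta_1)\widehat{f_{2,t_2}}(\eta_2)\widehat{f_{3,t_3}}(\eta_3)\,d\eta_1d\eta_2
\end{equation}
up to a negligible error. Here $b$ is a symbol supported in $\frac12V_t$, and $\f$ is real with $\partial_j\f=-\theta_{j3}(\eta)$. Moreover,
\begin{gather}
\eta_1\theta_{12}-t_1=-t_{13}\frac{\theta_{23}}{\theta_{13}},\qquad \eta_2\theta_{12}+t_2=t_{23}\frac{\theta_{13}}{\theta_{23}},\label{eq:id1}\\
\eta_1\eta_2\theta_{12}^2+(t_2\eta_1-t_1\eta_2)\theta_{12}=t_0t_{12},\label{eq:id2}\\
\partial_1\partial_2\theta_{12}=-\frac{2\,t_0t_{12}t_{13}t_{23}}{(\theta_{12}\theta_{13}\theta_{23}H)^3}.\label{eq:id3}
\end{gather}
\end{lem}

\begin{proof}
Insert in \eqref{eq:mellin} a cutoff $\chi_0(\theta_{13},\theta_{23})$ of small support which equals $1$ on the support of the integrand. Fourier inversion gives \eqref{eq:form} with $(RN)^{-1/2}be^{i\f}$ replaced by
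\[
\frac1{4\pi^2}\iint\chi_0\,e^{i(\Psi-\eta_1\theta_{12}+\eta_3\theta_{23})}\,d\theta_{12}\,d\theta_{23}.
\]
Outside $\frac14V_t$, the $\theta_{12}$-derivative of the phase is $\gtrsim R$ or the $\theta_{23}$-derivative is $\gtrsim N$. Higher derivatives in these variables are $O(R)$ and $O(N)$ respectively. So this region contributes negligibly.

In Cases B and C we apply stationary phase with parameters \cite[Section 7.7]{H} in both variables. In Case A we apply it first in $\theta_{12}$, where the second derivative has size $\sim R$ because $c_0$ is small. The critical value is a function of $\eta_1$ plus $N$ times a uniformly smooth function of $(\theta_{23},\eta_1/R,\eta_3/N)$. Its second derivative in $\theta_{23}$ has size $\sim|H|/R\sim N$, and we apply stationary phase again. The final critical value $\f$ satisfies $\partial_j\f=-\theta_{j3}$.

The identities \eqref{eq:id1} follow at once from \eqref{eq:eta}. Multiplying them and using $t_1t_2=t_0t_{12}+t_{13}t_{23}$ gives \eqref{eq:id2}. Put
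\[
\Delta=\eta_1(\eta_2\theta_{12}+t_2)+\eta_2(\eta_1\theta_{12}-t_1).
\]
By \eqref{eq:eta} and \eqref{eq:id1}, $\Delta=\theta_{12}\theta_{13}\theta_{23}H$. By \eqref{eq:id2},
\[
\theta_{12}=\frac{t_1}{2\eta_1}-\frac{t_2}{2\eta_2}+\frac{\Delta}{2\eta_1\eta_2},\qquad
\Delta^2=t_2^2\eta_1^2+2(2t_0t_{12}-t_1t_2)\eta_1\eta_2+t_1^2\eta_2^2 .
\]
Since $\Delta$ is homogeneous of degree one in $\eta$, Euler's identity gives $\partial_1\partial_2\theta_{12}=\partial_1\partial_2\Delta/(2\eta_1\eta_2)$. Finally
\[
\partial_1\partial_2\Delta=\big((2t_0t_{12}-t_1t_2)^2-t_1^2t_2^2\big)\frac{\eta_1\eta_2}{\Delta^3}=-4t_0t_{12}t_{13}t_{23}\frac{\eta_1\eta_2}{\Delta^3}.\qedhere
\]
\end{proof}

The degenerate cases A and B are those in which the numerator of \eqref{eq:id3} is small. There we pass from the radial lines to another family of lines. Fix $\chi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ near all the ratios $\tau/\eta$ with $|\tau|\sim|\eta|\sim R$, and put
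\[
u_\tau[\mu](\omega)=\int\chi(\theta(x)-\omega)\,|x_2-\omega x_1|^{i\tau}\,d\mu(x).
\]
The function $u_\tau[\mu_j]$ is a convolution with $f_{j,\tau}$. Stationary phase applied to $\int\chi(y)|y|^{i\tau}e^{-i\eta y}dy$ gives
\begin{equation}\label{eq:dual}
\widehat{f_{j,\tau}}(\eta)=|\eta|^{i\tau}\,b_\tau(\eta/R)\,R^{1/2}\,\widehat{u_\tau[\mu_j]}(\eta),\qquad|\tau|\sim|\eta|\sim R,
\end{equation}
where $b_\tau$ has uniformly bounded derivatives. The radii of the supports of the $\mu_j$ are chosen after $c_0$, $c_1$, the side of $V_t$ and $\chi$.

\section{Bounds on relevant operators}

\subsection{Families of trilinear oscillatory forms}

In this subsection $1\le K,D\le R$ and $K^{-1}\le\lambda\le R$ are arbitrary, and $\partial_j=\partial/\partial\xi_j$. We are given sets $T_1,T_2\subset[-CR,CR]$ and $X_1,X_2\subset[-CK,CK]$, and a set $\mathcal T\subset T_1\times T_2$ whose horizontal and vertical sections have diameter $O(D)$. For each $t=(t_1,t_2)\in\mathcal T$ we are given a closed convex set $V_t\subset X_1\times X_2$ on which $|\xi_1+\xi_2|\lesssim1$, and smooth functions $b_t,\f_t,w_t$ on $V_t$. We assume the following.
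\begin{itemize}
\item[(H1)] The function $b_t$ is supported at distance $\gtrsim1$ from the complement of $V_t$. The function $\f_t$ is real and $(\partial_1-\partial_2)\f_t=-\lambda w_t$. For all $n$ and $\alpha$,
\[
|(\partial_1-\partial_2)^n\partial^\alpha b_t|+|(\partial_1-\partial_2)^n\partial^\alpha w_t|\lesssim_{n,\alpha}K^{-n}.
\]
\item[(H2)] If $\lambda K>1$, then $|\partial_1\partial_2w_t|\gtrsim1$ on $V_t$.
\item[(H3)] The sets $T_j,X_j,\mathcal T,V_t$ and the function $w_t(\xi)$ are semialgebraic in $(t,\xi)$, of bounded complexity.
\end{itemize}
The inputs are functions
\[
F_{j,\tau}(\xi)=\int e^{i\lambda\xi z}\,dh_{j,\tau}(z),\qquad j=1,2,\quad\tau\in T_j,
\]
where the $h_{j,\tau}$ are complex measures on $\R$ with $\|h_{j,\tau}\|\le R^C$. Fix $0\le\phi\in C_c^\infty(\R)$ with $\sum_{n\in\Z}\phi(\cdot-n)=1$. Given $\rho>0$ and $y\in\rho\Z$, define $F_{j,\tau,y}$ by inserting the factor $\phi((z-y)/\rho)$ in the integral. The distribution of energy in phase space at scale $\rho$ is the measure on $\R^3$
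\[
m_j^\rho(A)=\int_{T_j}\sum_{y\in\rho\Z}\int_{X_j}1_A(\tau/D,\xi,y)\,|F_{j,\tau,y}(\xi)|^2\,d\xi\,d\tau .
\]
Put $r_0=\max(\lambda^{-1},\lambda^{-1/2})\le K$. The last hypothesis says that these measures do not concentrate. In it, $R^\delta I$ is the dilate of the interval $I$ about its center.
\begin{itemize}
\item[(H4)] For $j=1,2$ there are $O(1)$-Lipschitz semialgebraic maps $\pi_j,\pi_j'$ of bounded complexity from $D^{-1}T_j\times X_j\times\R$ to $\R$ and $\R^2$ respectively, and a measure $n_j$ on $\R$ with $n_j(I)\lesssim|I|^{1/2}$ for all intervals, with this property. If $r_0\le\rho\lesssim K$, then $m_j^\rho(\R^3)\le\mathcal M$, and
\begin{equation}\label{eq:NC}
m_j^\rho\{\pi_j\in I,\ \pi_j'\in S\}\lessapprox n_j(R^\delta I)\,(\lambda\rho')^{1/2}
\end{equation}
for each interval $I$ of length $\rho$ and each square $S$ of side $\rho'\in[\rho,\max(\rho,1)]$.
\end{itemize}

\begin{lem}\label{lem:curve}
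Assume (H4) and $r_0\le\rho\lesssim K$. Let $\Gamma$ be a semialgebraic subset of the domain of $\pi_j$, of dimension at most one, bounded complexity and diameter $O(1)$. Then the $R^{C\delta}\rho$-neighborhood of $\Gamma$ has $m_j^\rho$-measure $\lessapprox(\lambda\rho K)^{1/2}$.
\end{lem}

\begin{proof}
It suffices to estimate the set where $(\pi_j,\pi_j')$ is within $\lessapprox\rho$ of $\Gamma'=(\pi_j,\pi_j')(\Gamma)$. If $\rho\ge1$, we apply \eqref{eq:NC} with $\rho'=\rho$ to $\lessapprox1$ boxes and get the bound $\rho^{1/2}(\lambda\rho)^{1/2}$. The same works for a single point when $\rho<1$.

Let $\rho<1$. By cell decomposition and the monotonicity theorem \cite{vdD}, $\Gamma'$ is a union of $O(1)$ points and $C^1$ arcs on which every coordinate is monotone, as is the speed $|\dot\pi_j|$ of the first coordinate with respect to arc length. These arcs have length $O(1)$. Cut them into $O(\log R)$ subarcs on which either $|\dot\pi_j|\sim\kappa$ for some $\kappa\in[\rho,1]$, or $|\dot\pi_j|\le\kappa:=\rho$. Such a subarc lies above an interval of length $O(\kappa)$, and its part above an interval of length $\rho$ has diameter $O(\rho/\kappa)$. Summing \eqref{eq:NC} over $I$ with $\rho'=\rho/\kappa$ bounds its neighborhood by $\lessapprox\kappa^{1/2}(\lambda\rho/\kappa)^{1/2}=(\lambda\rho)^{1/2}$.
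\end{proof}

\begin{prop}\label{prop:tri}
Under (H1)--(H4),
\begin{equation}\label{eq:tri}
\int_{\mathcal T}\int_\R\left|\int F_{1,t_1}(\xi)F_{2,t_2}(\zeta-\xi)\,(b_te^{i\f_t})(\xi,\zeta-\xi)\,d\xi\right|^2d\zeta\,dt\lessapprox K^{1/2}\mathcal M .
\end{equation}
\end{prop}

\begin{proof}
Let $v=(1,-1)$ and now write $\xi=(\xi_1,\xi_2)$. Expanding the square, the left side becomes
\[
\int_{\mathcal T}\iint F_{1,t_1}(\xi_1)\overline{F_{1,t_1}(\xi_1+u)}\,F_{2,t_2}(\xi_2)\overline{F_{2,t_2}(\xi_2-u)}\;b_t(\xi)\overline{b_t(\xi+uv)}\;e^{i\lambda uW}\,d\xi\,du\,dt,
\]
where $W=W_t(\xi,u)=\int_0^1w_t(\xi+\beta uv)\,d\beta$ and $|u|\lesssim K$. Use a smooth partition to split the $u$-integral into a \emph{central} piece $|u|\lesssim r_0$, for which we set $r=r_0$, and $O(\log R)$ pieces $|u|\sim r$ with $r_0<r\lesssim K$. If $\lambda K=1$, then $r_0=K$ and we use only the central piece. Fix one piece and put
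\[
\rho=\max\Big(r,\frac1{\lambda r^2}\Big),\qquad\sigma=(\lambda\rho)^{-1/2}.
\]
Then $\rho=r$ or $\sigma=r$, and
\begin{equation}\label{eq:scales}
\sigma\le\min(r,1),\qquad r\le\rho\lesssim K,\qquad\lambda r\sigma^2\le1\le\lambda\rho\sigma,\qquad(\lambda r\sigma)^{-1}\le\rho .
\end{equation}
For the central piece, $\rho\ge1$ and $\sigma\in\{r,1\}$.

\emph{Step 1: localization.} Insert smooth partitions of the $\xi_1$- and $\xi_2$-axes subordinate to intervals $U_1,U_2$ of length $c\sigma$, and let $\xi^*$ be the center of $U_1\times U_2$. If $c$ is small and the amplitude does not vanish on $U_1\times U_2$, then $\xi^*$ and $\xi^*+uv$ lie in $V_t$. Expand the four functions $F$ at scale $\rho$, with indices $y_1,y_1',y_2,y_2'\in\rho\Z$. Write them as integrals over points $z_1,z_1',z_2,z_2'$, which lie within $O(\rho)$ of these indices. The phase is then
\[
\lambda\big[\xi_1(z_1-z_1')+\xi_2(z_2-z_2')+u(z_2'-z_1')+uW\big].
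\]
All $\xi$-derivatives of $uW$ are $O(\rho)$. Also $\partial_u(uW)=w_t(\xi+uv)=w_t(\xi^*)+O(\rho)$, and $r^{n-1}\partial_u^n(uW)=O(\rho)$ for $n\ge2$. The amplitude varies on scale $\sigma$ in $\xi$ and on scale $r\ge\sigma$ in $u$. Since $\lambda\rho\sigma\ge1$, integration by parts in $\xi_1$, $\xi_2$ or $u$ shows that we need only keep the terms with
\begin{equation}\label{eq:rel}
|y_1-y_1'|+|y_2-y_2'|+|y_1'-y_2'-w_t(\xi^*)|\lessapprox\rho .
\end{equation}

\emph{Step 2: freezing $u$.} Put $u_1=u$ and $u_2=-u$. For $j=1,2$ define
\[
\Phi_j(\xi_j)=1_{U_j\cap X_j}(\xi_j)F_{j,t_j,y_j}(\xi_j)\cdot1_{X_j}(\xi_j+u_j)\overline{F_{j,t_j,y_j'}(\xi_j+u_j)},\qquad
M_j=\int_{U_j^+\cap X_j}|F_{j,t_j,y_j'}|^2,
\]
where $U_j^+$ is the $Cr$-neighborhood of $U_j$. Neither $\Phi_1$ nor $M_1$ depends on $t_2$, and $M_1$ does not depend on $u$. By Plancherel's theorem,
\begin{equation}\label{eq:pl}
\int_{|u|\lesssim r}\int|\widehat{\Phi_j}(p)|^2\,dp\,du\lesssim M_j\int_{U_j\cap X_j}|F_{j,t_j,y_j}|^2 .
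\end{equation}
Let $q_j=\lambda u\,\partial_jW_t(\xi^*,u)$. Because $\lambda r\sigma^2\le1$, the factor multiplying $\Phi_1\Phi_2$ in the $\xi$-integral is $e^{i(q_1\xi_1+q_2\xi_2)}$ times a bump function adapted to $U_1\times U_2$. The $\xi$-integral is therefore
\[
\lesssim\sigma^2\iint_{|p_j-q_j|\le R^\delta/\sigma}|\widehat{\Phi_1}(p_1)||\widehat{\Phi_2}(p_2)|\,dp_1dp_2
\lessapprox\sigma\sum_{\{i,j\}=\{1,2\}}\frac{M_j}{M_i}\int_{|p-q_i|\le R^\delta/\sigma}|\widehat{\Phi_i}(p)|^2\,dp ,
\]
by the arithmetic--geometric mean inequality. Terms with $M_1M_2=0$ vanish and are omitted. By symmetry we consider only $i=1$. Sum first over the data of the second function. Using \eqref{eq:rel} and \eqref{eq:pl}, the total is
\begin{equation}\label{eq:sum}
\lessapprox\sigma\,m_1^\rho(\R^3)\,\sup\int\sum_{U_2,\,y_2'}M_2\,dt_2 .
\end{equation}
The supremum is over $(t_1,U_1,y_1',u,p)$. The integral and sum are restricted by $(t_1,t_2)\in\mathcal T$, by the support of the amplitude, and by
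\begin{equation}\label{eq:res}
|\lambda u\,\partial_1W_t(\xi^*,u)-p|\le R^\delta/\sigma,\qquad|y_1'-y_2'-w_t(\xi^*)|\lessapprox\rho .
\end{equation}

\emph{Step 3: the resonant inputs lie along a curve.} Fix the data in the supremum, and suppose first that the piece is not central. By (H2) and convexity, $|\partial_2\partial_1W|\gtrsim1$. For each $t_2$, the first condition in \eqref{eq:res} thus confines $\xi_2^*$ to an interval of length $\lessapprox(\lambda r\sigma)^{-1}$. If $\rho=r$, this length is $\lessapprox\sigma$, so $\lessapprox1$ intervals $U_2$ occur. If $\sigma=r$, the intervals $U_2^+$ have bounded overlap. In both cases the intervals $U_2^+$ that occur have overlap $\lessapprox1$.

Since $\partial_1W=\partial_1w+O(r)$, \eqref{eq:scales} and \eqref{eq:res} also give
\[
|\partial_1w_t(\xi^*)-p/(\lambda u)|\lessapprox\rho .
\]
Let $\xi_2(t_2)$ minimize $|\partial_1w_t(\xi_1^*,\cdot)-p/(\lambda u)|$ over the section of $V_t$ at $\xi_1^*$. By (H2) the minimizer is unique, and $|\xi_2^*-\xi_2(t_2)|\lessapprox\rho$.

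For the central piece let $\xi_2(t_2)$ be the left endpoint of that section. Here $|\xi_1^*+\xi_2^*|\lesssim1\le\rho$ and $\sigma\in\{r,1\}$. So the bound on the overlap and the bound on $|\xi_2^*-\xi_2(t_2)|$ hold again.

In either case, the integral in \eqref{eq:sum} is $\lessapprox$ the $m_2^\rho$-measure of the $R^{C\delta}\rho$-neighborhood of
\[
\Gamma=\big\{\big(t_2/D,\ \xi_2(t_2),\ y_1'-w_t(\xi_1^*,\xi_2(t_2))\big)\big\}.
\]
By (H3) this set is semialgebraic of bounded complexity. It has dimension at most one and diameter $O(1)$. Lemma \ref{lem:curve} now bounds \eqref{eq:sum} by $\lessapprox\sigma\mathcal M(\lambda\rho K)^{1/2}=K^{1/2}\mathcal M$. Summing over the pieces finishes the proof.
\end{proof}

\subsection{Frostman measures}

We return to the setting of Section 2. The first bound is standard. If $\mu$ is $s$-Frostman, $|g|\le1$, and $B$ is any ball of radius $\Delta\ge1$, then
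\begin{equation}\label{eq:frost}
\int_B|\widehat{g\mu}|^2\lesssim\Delta^\e\int|g|\,d\mu .
\end{equation}
To see this, majorize $1_B$ by a nonnegative function whose Fourier transform is $O(\Delta^2)$ and is supported in $B(0,1/\Delta)$, and expand the square. We will also use \eqref{eq:frost} in the coordinates $(\ell,\theta)$. The image of $\mu_j$ under $\theta$ gives an interval $I$ mass
\begin{equation}\label{eq:dir}
\mu_j\{\theta\in I\}\lesssim\min(1,|I|^{1-\e})\le|I|^{1/2},
\end{equation}
so the one-dimensional analogue of \eqref{eq:frost} holds for this image, with the same exponent $\e$.

For a nonzero vector $e$ and $A,B>0$, let $Q(e,A,B)$ be the rectangle centered at the origin with half-side $1/A$ in the direction of $e$ and half-side $1/B$ in the perpendicular direction.

\begin{lem}\label{lem:sieve}
Let $1\le A\lesssim B\lesssim R$. Let $J$ be an interval of length $O(B)$, let $\Omega$ be an interval of length $O(A/R)$, and let $\omega_0\in\Omega$. If $\mu$ is a complex measure supported near $x_0^j$ with $\|\mu\|\le R^C$, then
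\[
R\int_{J\cap\{|\tau|\sim R\}}\int_\Omega|u_\tau[\mu](\omega)|^2\,d\omega\,d\tau\lesssim AB\,(|\mu|\times|\mu|)\big\{x-x'\in CR^\delta Q((1,\omega_0),A,B)\big\}.
\]
\end{lem}

\begin{proof}
Majorize the region of integration by $O(1)$ bumps adapted to boxes of size $B\times A/R$ on which $|\tau|\sim R$, and expand the square. With $\theta=\theta(x)$ and $\theta'=\theta(x')$, the phase is $\tau\Lambda$, where
\[
\Lambda=\log\frac{|x_2-\omega x_1|}{|x_2'-\omega x_1'|},\qquad\partial_\omega\Lambda=\frac{\theta-\theta'}{(\theta-\omega)(\theta'-\omega)} .
\]
The factors $\theta-\omega$ and $\theta'-\omega$ have size $\sim1$ and the same sign, so all $\omega$-derivatives of $\Lambda$ are $O(|\theta-\theta'|)$. Integration by parts shows that the kernel is negligible unless $|\theta-\theta'|\le R^\delta/A$ and $|\Lambda|\le R^\delta/B$ for some $\omega$ in the support. Then $|\ell(x)-\ell(x')|\lesssim|\Lambda|+|\theta-\theta'|$, so $|x-x'|\lesssim R^\delta/A$. Also $|(x-x')\wedge(1,\omega)|\lesssim R^\delta/B$. Replacing $\omega$ by $\omega_0$ costs $O(R^\delta/R)$. For the remaining pairs we use the trivial bound $O(AB)$ on the kernel.
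\end{proof}

The next lemma is used only in Case B, where we put $L=\max(D_{12},D_0)$. Split $\mu_3=\sum_n\mu_{3,n}$ into sectors of angle $\sim L/R$ with vertex at the origin, and let $e_n$ be a unit vector in the $n$-th sector. For $A\ge1$ write $A'=AD/\lambda$. By the definition of $\lambda$,
\begin{equation}\label{eq:angle}
L/R\le A/A'\le1 .
\end{equation}

\begin{lem}\label{lem:remove}
For $j=1,2$ there are smooth functions $0\le\beta_{j,n}\le1$ on $\R^2$ with $|\partial^\alpha\beta_{j,n}|\lesssim L^{|\alpha|}$ such that
\begin{equation}\label{eq:small}
\sum_n\|\mu_{3,n}\|\int(1-\beta_{j,n})\,d\mu_j\lesssim R^{-\delta},
\end{equation}
and such that, whenever $\beta_{j,n}(x)\neq0$ and $A\in[1,C\lambda]$ is dyadic,
\begin{equation}\label{eq:good}
AA'\,\mu_j\big(x+R^{3\delta}Q(e_n,A,A')\big)\le R^{8\delta}A^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $Z_n$ be the set where \eqref{eq:good} fails for some $A$. Let $Z_n'$ be the set where it fails when the rectangle is doubled. Since $A'\lesssim D\le L$, the set $Z_n'$ contains the $c/L$-neighborhood of $Z_n$. So we can choose $\beta_{j,n}$ equal to $0$ on $Z_n$ and to $1$ outside $Z_n'$.

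If $z$ lies in the $n$-th sector, then $Q(e_n,A,A')\subset CQ(z,A,A')$ by \eqref{eq:angle}. Cover the enlarged rectangle by $O(R^{6\delta})$ translates of $Q(z,A,A')$, and majorize each by a function with Fourier support in the dual rectangle. For $z\in\supp\mu_{3,n}$ this gives
\[
AA'\int\mu_j\big(x+2R^{3\delta}Q(e_n,A,A')\big)\,d\mu_j(x)\lesssim R^{6\delta}\int_{|\xi\cdot z|\lesssim A}|\widehat{\mu_j}(\xi)|^2\,d\xi .
\]
Integrate with respect to $\mu_{3,n}$ and sum over $n$. The condition $|\xi\cdot z|\lesssim A$ confines $z$ to a strip, so by \eqref{eq:frost} and $\e<1/2$ the result is
\[
\lesssim R^{6\delta}\int|\widehat{\mu_j}(\xi)|^2\min(1,A/|\xi|)^{1-\e}\,d\xi\lesssim R^{6\delta}A^\e .
\]
Chebyshev's inequality and summation over $A$ give $\sum_n\|\mu_{3,n}\|\mu_j(Z_n')\lesssim R^{-2\delta}\log R$.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:main}}

In Cases A and C we take $\nu'=\nu$.

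\medskip\noindent\emph{Case A with $N\le R^\delta$.} Use any of the five coordinate systems. Fix $\theta_3,t_{13},t_{23}$ in \eqref{eq:mellin} and put $\tilde f_j=|\cdot-\theta_3|^{it_{j3}}f_{j,t_j}$ for $j=1,2$. After a smooth cutoff, the kernel $|\theta_{12}|^{it_{12}}$ has Fourier transform $O(R^{-1/2})$, decaying rapidly for $|\eta|\gg R$. The square of the integral in $(\theta_1,\theta_2)$ is therefore
\[
\lesssim R^{-1}\int_{|\eta|\lesssim R}|\widehat{\tilde f_1}|^2\int_{|\eta|\lesssim R}|\widehat{\tilde f_2}|^2 .
\]
The second integral is $O(R^\e)$ by the one-dimensional form of \eqref{eq:frost}. The first, integrated in $t_{12}$, is $O(R^\e)$ by \eqref{eq:frost} itself. Hence $\int_{\supp\psi_\D}|\widehat\nu|^2\lesssim N^2R^{2\e-1}$, which suffices. From now on $N>R^\delta$, and we work in one of the five regions $\mathcal R$.

\medskip\noindent\emph{Reduction to Proposition \ref{prop:tri}.} For $j=1,2$ let $g_{j,\tau}=R^{1/2}u_\tau[\mu_j](\omega)\,d\omega$ if $j$ is dualized, and $g_{j,\tau}=f_{j,\tau}$ if not. By \eqref{eq:dual}, formula \eqref{eq:form} remains valid with $g_{j,t_j}$ in place of $f_{j,t_j}$ for $j=1,2$, with a new symbol $b$, and with the phase
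\[
\tilde\f=\f+\sum_{j\text{ dualized}}t_j\log|\eta_j| .
\]
Define $w$ by $(\partial_{\eta_1}-\partial_{\eta_2})\tilde\f=-\gamma w$. By \eqref{eq:id1} and \eqref{eq:id2},
\[
\gamma w=\begin{cases}
\theta_{12}+t_2/\eta_2=t_{23}\theta_{13}/(\theta_{23}\eta_2)&\text{in Case A},\\
\theta_{12}-t_1/\eta_1+t_2/\eta_2=t_0t_{12}/(\theta_{12}\eta_1\eta_2)&\text{in Case B},\\
\theta_{12}&\text{in Case C}.
\end{cases}
\]
In these cases $\gamma$ equals $D/R$, $\lambda/R$ and $1$ respectively, so $w$ is always a symbol. Also $\gamma\,\partial_{\eta_1}\partial_{\eta_2}w=\partial_{\eta_1}\partial_{\eta_2}\theta_{12}$. If $\lambda K>1$, then all four entries of $\D$ exceed $1$, and \eqref{eq:id3} gives $|\partial_{\eta_1}\partial_{\eta_2}w|\sim N^{-2}$.

Pass to the variables $\xi=\eta/N$. Let $h_{j,\tau}$ be $N^{1/2}$ times the image of $g_{j,\tau}$ under division by $\gamma$, so that $F_{j,\tau}(\xi)=N^{1/2}\widehat{g_{j,\tau}}(N\xi)$. Let $X_j=\{|\xi|\sim K\}$. Let $T_j=\{|\tau|\sim R\}$ if $j$ is dualized, and $T_j=\{|\tau|\lesssim R\}$ if not. For fixed $t_3$, let $\mathcal T$ be the section of $\mathcal R$ in the variables $(t_1,t_2)$. Then (H1)--(H3) hold.

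Write $\mathcal S(t_3)$ for the left side of \eqref{eq:tri}. Cauchy--Schwarz in $\eta_3$ and \eqref{eq:frost} give
\begin{equation}\label{eq:CS}
\int_{\mathcal R}|\widehat\nu|^2\lesssim R^{-1}\sup_{t_3}\mathcal S(t_3)\iint_{|t_3|,|\eta_3|\lesssim N}|\widehat{f_{3,t_3}}(\eta_3)|^2\,d\eta_3\,dt_3\lesssim R^{-1}N^\e\sup_{t_3}\mathcal S(t_3).
\end{equation}
If (H4) holds with $\mathcal M\lessapprox R^\e$, the right side is $\lessapprox R^{-1}N^\e K^{1/2}R^\e\le R^{\e-1/2}$, as required. We now check (H4). Throughout, $\rho\ge r_0$ gives $\lambda\rho\ge1$ and $\lambda\rho^2\ge1$.

\medskip\noindent\emph{Indices which are not dualized.} Take
\[
\pi_j=y,\qquad\pi_j'=(\tau/D,\xi),\qquad n_j(I)=\gamma^{-1/2}\mu_j\{\theta\in\gamma\cdot I\},
\]
where $\gamma\cdot I=\{\gamma z:z\in I\}$. The bound on $n_j$ is \eqref{eq:dir}. In the coordinates $(\ell,\theta)$, the function $N^{-1/2}F_{j,\tau,y}(\xi)$ is the Fourier transform at $(\tau,N\xi)$ of $\phi((\theta/\gamma-y)/\rho)\mu_j$. The square $S$ corresponds to a set of frequencies of diameter $O(N\rho')$. So \eqref{eq:frost} bounds the left side of \eqref{eq:NC} by
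\[
C(N\rho')^{1/2}\gamma^{1/2}n_j(R^\delta I)=C(\lambda\rho')^{1/2}n_j(R^\delta I).
\]
It also gives $m_j^\rho(\R^3)\lesssim R^\e$. This settles Case C.

\medskip\noindent\emph{Dualized indices.} Take
\[
\pi_j=K\Big(\gamma y+\frac{\tau}{N\xi}\Big),\qquad\pi_j'=(\tau/D,y),\qquad n_j(I)=K^{1/2}\mu_j\{K\theta\in I\}.
\]
The map $\pi_j$ is $O(1)$-Lipschitz in $(\tau/D,\xi,y)$ because $K\gamma\le1$ and $D\le N$. A point $x$ of slope $\theta$ contributes to $F_{j,\tau,y}(\xi)$ an integral in $\omega$ over an interval of length $O(\gamma\rho)$ about $\gamma y$. The derivative of its phase is
\[
N\xi-\frac{\tau}{\theta-\omega}=\frac{N\xi}{\theta-\omega}\Big(\theta-\omega-\frac\tau{N\xi}\Big).
\]
If $\pi_j\in I$ and $K\theta\notin R^\delta I$, this has size $\gtrsim R^\delta N\rho$. The second derivative is $O(R)$, as are the higher ones, and $R\gamma\rho\le N\rho$. Since $N\rho\cdot\gamma\rho=\lambda\rho^2\ge1$, the contribution is negligible.

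In proving \eqref{eq:NC} we may therefore replace $\mu_j$ by its restriction $\mu_j^I$ to $\{K\theta\in R^\delta I\}$. Then Plancherel's theorem in $\xi$ gives
\begin{equation}\label{eq:cell}
m_j^\rho\{\pi_j\in I,\ \pi_j'\in S\}\lesssim R\int_{J\cap T_j}\int_\Omega|u_\tau[\mu_j^I](\omega)|^2\,d\omega\,d\tau,\qquad|J|=D\rho',\quad|\Omega|\sim\gamma\rho' .
\end{equation}

In Case A we have $R\gamma=D$. Lemma \ref{lem:sieve} with $A=B=D\rho'$ bounds \eqref{eq:cell} by
\[
\lessapprox(D\rho')^{\e}\|\mu_j^I\|\le(D\rho'/K)^{1/2}n_j(R^\delta I)=(\lambda\rho')^{1/2}n_j(R^\delta I).
\]
The same lemma with $A=B=R$ gives $m_j^\rho(\R^3)\lessapprox R^\e$. This settles Case A.

\medskip\noindent\emph{Case B.} Let $\nu'=\sum_n\nu_n$, where $\nu_n$ is defined like $\nu$ from the measures $\beta_{1,n}\mu_1$, $\beta_{2,n}\mu_2$, $\mu_{3,n}$. By \eqref{eq:small}, $\|\nu-\nu'\|\lesssim R^{-\delta}$. The measure $\nu'$ is chosen once, independently of the five coordinate systems. The reduction above applies to each $\nu_n$.

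Let $\omega_n$ be the slope of $e_n$ in the current coordinates. By \eqref{eq:eta},
\[
\partial_{\eta_1}\tilde\f=-\frac{t_{12}\theta_{23}}{\theta_{12}\eta_1},\qquad\partial_{\eta_2}\tilde\f=\frac{t_{12}\theta_{13}}{\theta_{12}\eta_2},
\]
and both are $L/R$ times a symbol. Write out the three Fourier transforms in \eqref{eq:form} and integrate by parts in $\eta_j$. This shows that, with negligible error, $g_{j,\tau}$ may be multiplied by a smooth cutoff adapted to $|\omega-\omega_n|\le R^\delta L/R$. We do so. This cutoff varies on a scale larger than $\gamma\rho$, so the proof of \eqref{eq:cell} is unaffected, and $\Omega$ may be assumed to meet its support.

Apply Lemma \ref{lem:sieve} to \eqref{eq:cell} with $A=\lambda\rho'$ and $B=D\rho'=A'$, rounding $A$ to a dyadic number. By \eqref{eq:angle}, the rectangle that appears, taken back to the original coordinates, is contained in $R^{3\delta}Q(e_n,A,A')$. So \eqref{eq:good} bounds \eqref{eq:cell} by $\lessapprox(\lambda\rho')^{1/2}\|\mu_j^I\|$. As $K=1$, this is \eqref{eq:NC}. Thus (H4) holds for $\nu_n$ with
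\[
\mathcal M_n=C\sum_{j=1,2}R\int_{T_j}\int_{|\omega-\omega_n|\le R^\delta L/R}|u_\tau[\beta_{j,n}\mu_j](\omega)|^2\,d\omega\,d\tau .
\]

We claim that $\sum_n\mathcal M_n\lessapprox R^\e$. If $L\ge R^{1-3\delta}$, there are $\lessapprox1$ sectors, and the claim follows from Lemma \ref{lem:sieve} with $A=B=R$. Otherwise let $\chi_1$ be a fixed bump of small support equal to $1$ on $\supp\mu_j$. For the relevant $(\tau,\omega)$, consider the function
\[
x\mapsto\chi_1(x)\beta_{j,n}(x)\chi(\theta(x)-\omega)|x_2-\omega x_1|^{i\tau}.
\]
Its amplitude varies on scale $1/L$. The gradient of its phase has size $\sim R$ and is perpendicular to $(1,\omega)$. Its Fourier transform is therefore negligible, with rapid decay, outside
\[
\Xi_n=\{\xi:|\xi|\sim R,\ |\xi\cdot(1,\omega_n)|\lesssim R^\delta L\}.
\]
So in $\mathcal M_n$ we may replace $\mu_j$ by $\chi_1$ times the function with Fourier transform $1_{\Xi_n}\widehat{\mu_j}$. Lemma \ref{lem:sieve} with $A=B=R$, followed by Schur's test, gives $\mathcal M_n\lessapprox\sum_j\int_{\Xi_n}|\widehat{\mu_j}|^2$. The sets $\Xi_n$ have overlap $\lessapprox1$, so the claim follows from \eqref{eq:frost}.

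Finally, repeat \eqref{eq:CS} with Cauchy--Schwarz in both $\eta_3$ and $n$. Applying \eqref{eq:frost} to each $\mu_{3,n}$ and Proposition \ref{prop:tri} to each $\nu_n$, we obtain
\[
\int_{\mathcal R}|\widehat{\nu'}|^2\lessapprox R^{-1}\Big(\sum_nR^\e\|\mu_{3,n}\|\Big)\Big(\sum_n\mathcal M_n\Big)\lessapprox R^{2\e-1}\le R^{\e-1/2}.
\]
This proves the proposition. \qed

\subsection{Proofs of Theorems \ref{thm:ac} and \ref{thm:main} and Corollary \ref{cor}}

Let $P_\D$ be the Fourier multiplier with symbol $\psi_\D$. Each of the four factors of $\psi_\D$ is the Fourier transform of a measure on $\R^3$ of total variation $O(1)$. Hence $\|P_\D(\nu-\nu')\|_{L^1}\lesssim\|\nu-\nu'\|$. For a fixed ball $B\subset\R^3$, Proposition \ref{prop:main} and Plancherel's theorem give
\[
\|P_\D\nu\|_{L^1(B)}\lesssim_{B,\delta}R^{-\delta}+R^{C\delta-(1-2\e)/4}.
\]
Choose $\delta$ so small that the last exponent is negative. There are $O(\log^3(2R))$ choices of $\D$ for each dyadic $R$, so $\sum_\D P_\D\nu$ converges in $L^1_{\rm loc}$. It converges to $\nu$ in the sense of distributions. Thus $\nu$ is absolutely continuous, which proves Theorem \ref{thm:ac}.

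If $\dim E>3/2$, Frostman's lemma \cite{Mat} provides an $s$-Frostman probability measure $\mu$ on $E$ with $s>3/2$. The image of $\mu^3$ is an absolutely continuous probability measure supported on $\mathcal V_{3,2}(E)$. This proves Theorem \ref{thm:main}.

For the corollary, translate $z^0$ to the origin and project $E$ along the span of the remaining $z^i$. The image is a compact planar set of dimension at least $\dim E-(d-2)>3/2$. The three signed volumes are a fixed nonzero multiple of the area type of the projected points, so Theorem \ref{thm:main} applies. \qed

\subsection{Proof of the sharpness theorem}

We adapt Falconer's lattice construction \cite{F85}, using a geometric progression in one coordinate. Let $q_n$ be a sequence of integers, put $\delta_n=q_n^{-2}/\log q_n$, and let
\[
B=\bigcap_n\{b\in[0,1]:\operatorname{dist}(b,q_n^{-1}\Z)\le\delta_n\}.
\]
If $q_n$ increases sufficiently fast, then $\dim B=\lim\log q_n/\log(1/\delta_n)=1/2$; see \cite[Examples 4.6 and 4.7]{F}. Hence $E=[0,1]\times\{e^b:b\in B\}$ is compact and has dimension $3/2$.

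Any three vectors in the plane satisfy
\[
(x^2\wedge x^3)x^1-(x^1\wedge x^3)x^2+(x^1\wedge x^2)x^3=0 .
\]
If $x^j\in E$ has second coordinate $e^{b_j}$, the second coordinate of this identity reads
\[
x^2\wedge x^3=e^{b_2-b_1}(x^1\wedge x^3)-e^{b_3-b_1}(x^1\wedge x^2).
\]
Each of $b_2-b_1$ and $b_3-b_1$ lies within $2\delta_n$ of one of $O(q_n)$ points. So the bounded set $\mathcal V_{3,2}(E)$ lies within $O(\delta_n)$ of a union of $O(q_n^2)$ planes. Its measure is $O(q_n^2\delta_n)=O(1/\log q_n)$ for every $n$, and is therefore zero. \qed

\end{document}
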